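\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}
\newcommand{\CC}{\mathbb C}\newcommand{\DD}{\mathbb D}
\newcommand{\sV}{\mathsf V}\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Fil}{\mathsf{Fil}}\newcommand{\Cpl}{\mathsf{Cpl}}
\newcommand{\ch}{\mathrm{ch}}\newcommand{\ft}{\mathrm{ft}}
\DeclareMathOperator{\Ran}{Ran}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\MC}{MC}
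\DeclareMathOperator{\Ch}{Ch}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\triv}{triv}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Koszul duality for general chiral algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Koszul duality for chiral algebras on a smooth variety of any dimension, with no quadratic or Koszul hypothesis. For graded and filtered algebras of finite type it is an involutive anti-equivalence. The dual algebra carries the universal solution of the Maurer-Cartan equation, and finite type is necessary for such a solution to exist. Every chiral algebra of countable dimension has a filtered model of finite type, so the duality applies to every vertex operator algebra. On a proper variety, dual algebras have dual chiral homology.
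\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Koszul duality began with Priddy's duality of quadratic algebras \cite{Pr}, but its natural domain is much larger. The bar construction attaches a dual $A^!$ to every augmented associative algebra $A$. Under suitable finiteness conditions, morphisms $A\to B$ are Maurer-Cartan elements of $A^!\otimes B$, the double dual is $A$, and the Hochschild homologies of $A$ and $A^!$ are dual. There is a parallel theory for $E_n$-algebras \cite{Lu,AF}. For the chiral algebras of Beilinson and Drinfeld \cite{BD}, the first step was taken by Gui, Li and Zeng \cite{GLZ}. They defined the dual of a quadratic chiral algebra on a curve, embedded $\Hom(\cA,\cB)$ into the Maurer-Cartan set of $\cA^!\otimes\cB$, and gave conditions for this map to be bijective. Many chiral algebras, such as $W$-algebras, do not come with a quadratic presentation. In this paper we construct the general duality, in every dimension, and prove the analogues of all three properties.

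The classical construction does not carry over. The dual of an algebra with zero product is a free algebra. There is no free chiral algebra, because the order of the pole in an operator product must be finite and has no preferred bound. So there is no cobar construction, and the dual need not exist at all (Remark \ref{rem:nonexample}). We first determine when it does.

Let $X$ be a smooth complex variety. We use the homotopy theory of non-unital chiral algebras of Francis and Gaitsgory \cite{FG}. A chiral algebra $\cA$ has a factorization algebra $\cF_\cA$, which is a $\cD$-module on the Ran space of $X$. We consider three kinds of \emph{weighted} chiral algebras, always with weights $n\ge1$: \emph{graded} ones, \emph{filtered} ones (with an increasing filtration) and \emph{complete} ones (with a complete decreasing filtration). Filtrations are understood in the derived sense.

\begin{defn}[= Definition \ref{def:ft}]
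A weighted chiral algebra $\cA$ is \emph{of finite type} if each $\gr_n\cF_\cA$ is a compact $\cD$-module on the Ran space.
\end{defn}

The $\cD$-modules $\gr_n\cA$ themselves need not be coherent, and they rarely are. The de Rham complex of a chiral algebra is a Lie algebra. For $\cA$ complete and $\cB$ filtered, let $\MC(\cA,\cB)=\MC(\cB,\cA)$ be the space of solutions of $d\alpha+\frac12[\alpha,\alpha]=0$ in the completed de Rham complex of $\sum_nF^n\cA\otimes F_n\cB$. For graded algebras we use $\prod_n\cA_n\otimes\cB_n$.

\begin{thm}[= Theorems \ref{thm:duality} and \ref{thm:converse}]\label{thm:A}
Let $\cA$ be a graded (resp.\ filtered, complete) chiral algebra. There is a graded (resp.\ complete, filtered) chiral algebra $\cA^!$ with
$$\Map(\cA^!,-)\simeq\MC(\cA,-)$$
if and only if $\cA$ is of finite type. In that case $\cA^!$ is of finite type, $\cF_{\cA^!}$ is the Verdier dual of $\cF_\cA$, and $(\cA^!)^!\simeq\cA$.
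\end{thm}

The second theorem removes the weights and the finiteness condition. Call a chiral algebra \emph{countable} if its cohomology sheaves have spaces of sections of at most countable dimension on affine open sets. Every vertex operator algebra gives a countable chiral algebra on every smooth curve. Call a morphism $\cA\to\cA'$ of complete chiral algebras a \emph{Maurer-Cartan equivalence} if it induces an equivalence $\MC(\cA\otimes\cC)\to\MC(\cA'\otimes\cC)$ for every chiral algebra $\cC$.

\begin{thm}[= Theorems \ref{thm:all} and \ref{thm:PK}]\label{thm:B}
The $\infty$-category of countable chiral algebras on $X$ is anti-equivalent to the $\infty$-category of complete chiral algebras of finite type, localized at the Maurer-Cartan equivalences. If $\cB$ corresponds to $\cB^!$, then
$$\Map(\cB,\cC)\simeq\MC(\cB^!\otimes\cC)$$
for every chiral algebra $\cC$. If $X$ is proper, the completed chiral chain complex of $\cB^!$ is the linear dual of the chiral chain complex of $\cB$.
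\end{thm}

The duality extends to modules and to chiral homology with insertions (Theorem \ref{thm:modules}). On a curve it exchanges the chiral algebras that have a Poincar\'e-Birkhoff-Witt basis with filtered deformations of algebras of ghosts (Theorem \ref{thm:PBW}). This gives small duals for $W$-algebras.

These results address a question from twisted holography. Costello and Paquette \cite{CP1} define the Koszul dual of the algebra of local operators of a field theory as the universal chiral algebra that can be coupled to it along a defect, and note that a general mathematical framework is missing. Theorem \ref{thm:A} says exactly when the universal weighted defect exists, and shows that it determines the bulk algebra. In \cite{CP2} they argue that the conformal blocks of the dual algebra are observables of the bulk theory. The last assertion of Theorem \ref{thm:B} is an algebraic form of this statement. We take the bulk algebra as given, and do not quantize any field theory.

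The idea that Koszul duality is Verdier duality on the Ran space is due to Lurie. It was developed for locally constant factorization algebras by Matsuoka \cite{Ma}; see also \cite{AF}. For constructible sheaves, it was used to exchange Lie$^*$ algebras and commutative algebras by Gaitsgory and Lurie \cite{GL} and by Ho \cite{Ho}. For graded $E_2$-algebras it is known that Verdier duality on configuration spaces preserves factorization and gives the Koszul dual; see \cite[Section 7.3]{CF}. The use of filtrations to extend Koszul duality to all algebras goes back to Positselski \cite{Po} and Hinich \cite{Hi}. What we add is the Maurer-Cartan description for arbitrary chiral algebras, which are in general neither commutative nor holonomic, together with its converse and the existence of models of finite type. The duality of \cite{FG}, between two descriptions of one chiral algebra, is an input for us.

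In place of free algebras we use a single construction, the fibre of a morphism to a chiral algebra with zero bracket. It changes $\cF_\cA$ along $X\subset\Ran X$, one weight at a time. It produces Postnikov towers, Koszul duals and, with the help of a vanishing theorem in negative $K$-theory, models of finite type.

Section \ref{sec:review} recalls chiral and factorization algebras and introduces this construction. Section \ref{sec:ft} studies the finite type condition. Theorem \ref{thm:A} is proved in Section \ref{sec:MC}, and Theorem \ref{thm:B} in Sections \ref{sec:all} and \ref{sec:homology}. Section \ref{sec:examples} contains examples.

\section{Conventions}

\begin{itemize}
\item We work over $\CC$, with cohomological grading. Categories are $\infty$-categories and functors are derived. We write $M/N$ for the cone of a map $N\to M$. An exact functor is \emph{continuous} if it commutes with direct sums.
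\item $\Hom$ denotes a complex and $\Map$ a space. The space attached to a complex $K$ is $\Omega^\infty K$.
\item $X$ is a smooth separated variety of positive dimension.
\item For a smooth variety $Y$, $D(Y)$ is the derived category of right $\cD_Y$-modules. It has the tensor product $\otimes^!$, whose unit is the dualizing complex $\omega_Y$. The de Rham direct image to a point is $\Gamma(Y,-)$. The compact objects are the bounded coherent complexes, and their Verdier duals satisfy $\Hom(\DD M,N)=\Gamma(Y,M\otimes^!N)$.
\item Chiral algebras and their morphisms are not required to be unital. An augmented algebra is represented by its augmentation ideal.
\end{itemize}

\section{Chiral algebras and factorization algebras with weights}\label{sec:review}

\subsection{The Ran space}
Write $\Ran=\Ran X$. The category $D(\Ran)$ is the limit of the categories $D(X^I)$, for nonempty finite sets $I$, under $!$-restriction to diagonals. Let $\iota_k:X^k\to\Ran$ be the natural map. Let $j:R\hookrightarrow\Ran^2$ be the open locus of disjoint pairs, and $u:R\to\Ran$ the union map. We use the following standard facts; see \cite[Sections 2, 5, 6]{FG} and \cite[Section 2]{Ho}.

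\begin{enumerate}
\item[(R1)] The functor $\iota_{k*}$ is left adjoint to $\iota_k^!$ and satisfies the projection formula. The objects $\iota_{k*}M$ with $M$ coherent are compact generators of $D(\Ran)$. The functor $\iota_1^!\iota_{k*}$ is $!$-restriction to the main diagonal. We regard $D(X)$ as a full subcategory of $D(\Ran)$ through $\iota_{1*}$.
\item[(R2)] The map $u$ is \'etale, and $u^!M=0$ if and only if $M\in D(X)$. The functors $u^!$ and $j^!$ have continuous right adjoints $u_*$ and $j_*$, which satisfy the projection formula. The chiral tensor product is $M\otimes^{\ch}N=u_*j^!(M\boxtimes N)$.
\item[(R3)] Every $N\in D(\Ran)$ has an exhaustive Cousin filtration $N_{\le1}\to N_{\le2}\to\cdots$, with $N_{\le 1}=\iota_1^!N$ and
$$N_{\le k}/N_{\le k-1}=(\iota_{k*}j_{k*}j_k^!\iota_k^!N)_{S_k}.$$
Here $j_k$ is the inclusion of the locus of distinct points in $X^k$. We have $\iota_k^!(N/N_{\le n})=0$ for $k\le n$.
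\item[(R4)] There is a continuous functor $\Gamma(\Ran,-)$ with $\Gamma(\Ran,\iota_{k*}M)=\Gamma(X^k,M)$, and likewise for $\Ran^2$. We have $\Gamma(\Ran,u_*N)=\Gamma(\Ran^2,j_*N)$. The exterior product followed by restriction to $R$ makes $\Gamma(\Ran,-)$ lax symmetric monoidal for $\otimes^{\ch}$.
\end{enumerate}

Every compact $M\in D(\Ran)$ has a compact Verdier dual, defined by
\begin{equation}\label{eq:verdier}
\Hom(\DD M,N)=\Gamma(\Ran,M\otimes^!N).
\end{equation}
The universal class in $\Gamma(\Ran,M\otimes^!\DD M)$ also exhibits $M$ as the dual of $\DD M$. Indeed, the projection formula gives $\DD\iota_{k*}=\iota_{k*}\DD$, and both assertions pass to cones and retracts. The same applies to $\Ran^2$. Checking on generators, we see that $\DD$ commutes with $\boxtimes$ and with restriction to $\Ran V$ for $V\subset X$ open.

\subsection{Weights}
We use three non-unital symmetric monoidal categories of complexes with weights $n\geq1$.
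\begin{itemize}
\item $\Gr$ consists of sequences $(M_n)$.
\item $\Fil$ consists of diagrams $0=F_0M\to F_1M\to F_2M\to\cdots$.
\item $\Cpl$ is the category of diagrams $F^1M\leftarrow F^2M\leftarrow\cdots$ modulo the tensor ideal of constant diagrams. The functor $M\mapsto(F^1M/F^{n+1}M)_n$ identifies it with the category of towers.
\end{itemize}
Tensor products add weights. Let $\sV$ be one of these categories, and put $\Gr^*=\Gr$, $\Fil^*=\Cpl$, $\Cpl^*=\Fil$. We write $\CC\langle n\rangle$ for a line of weight $n$, and $D(Y;\sV)=D(Y)\otimes\sV$ for the corresponding diagrams of $\cD$-modules.

The \emph{$n$-th term} $M_{(n)}$ of $M$ is $M_n$, $F_nM$ or $F^1M/F^{n+1}M$, respectively. Limits and colimits are computed termwise. The underlying object $|M|$ is the sum, colimit or limit of the terms, respectively. The functor $\gr:\sV\to\Gr$ is continuous, conservative and symmetric monoidal.

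A map is an \emph{$n$-isomorphism} if it is an isomorphism on $\gr_i$ for all $i\le n$. Since weights are positive, a tensor product of two or more $(n-1)$-isomorphisms is an $n$-isomorphism. A tower $\cdots\to M^1\to M^0$ is \emph{convergent} if each $M^{n+1}\to M^n$ is an $n$-isomorphism. The map from its limit to $M^n$ is then an $n$-isomorphism.

For an unweighted object $N$ we define a weighted object $N\{n\}$. If $\sV$ is $\Gr$ or $\Fil$, its $n$-th term is $N$ and its other terms vanish. If $\sV=\Cpl$, it is $N\otimes\CC\langle n\rangle$. In all cases $\gr_iN\{n\}=0$ for $i<n$, $\gr_nN\{n\}=N$, and
\begin{equation}\label{eq:test}
\Hom(M,N\{n\})=\begin{cases}\Hom(\gr_nM,N),&\sV=\Gr,\ \Fil,\\ \Hom(M_{(n)},N),&\sV=\Cpl.\end{cases}
\end{equation}
So if $\gr_iM=0$ for $i<n$, there is a canonical $n$-isomorphism $M\to(\gr_nM)\{n\}$.

\subsection{Chiral algebras}
A \emph{chiral algebra} is a Lie algebra in $(D(\Ran),\otimes^{\ch})$ whose underlying object lies in $D(X)$. These form a category $\Ch$. Using $D(\Ran;\sV)$ we obtain the categories $\Ch(\sV)$ of graded, filtered and complete chiral algebras. Fibres, and limits of convergent towers, exist and are computed on underlying objects. When $X$ is a curve, the objects of $\Ch$ concentrated in degree $0$ form the category of non-unital chiral algebras of \cite{BD}. We call them \emph{ordinary}.

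Let $\cF_\cA$ be the reduced Chevalley complex of $\cA$, and let $\triv M$ denote $M$ with the trivial Lie structure. The following facts are taken from \cite{FG}.

\begin{enumerate}
\item[(C1)] The Cousin filtration of $\cF_\cA$ has quotients $\Sym^k_{\ch}(\cA[1])$, $k\ge1$. In particular $\iota_1^!\cF_\cA=\cA[1]$.
\item[(C2)] The projection $\cF_{\triv M}\to M[1]$ induces $\Map(\cA,\triv M)\simeq\Map(\cF_\cA,M[1])$.
\item[(C3)] The functor $\cA\mapsto\cF_\cA$ is an equivalence between chiral algebras and factorization algebras \cite[Theorem 1.2.4]{FG}. In particular, the coproduct induces an isomorphism $u^!\cF_\cA\simeq j^!(\cF_\cA\boxtimes\cF_\cA)$.
\end{enumerate}

These facts hold with coefficients in $\sV$ or $\sV\otimes\sV^*$. The equivalence between Lie algebras and coalgebras in \cite{FG} uses only the pro-nilpotence of $\otimes^{\ch}$, which comes from the Cousin filtration. The conditions of support and of factorization can be tested after taking the associated graded and forgetting the grading.

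A factorization structure is a coherent system of isomorphisms between $!$-pullbacks and exterior powers. Both operations commute with $\otimes^!$. This gives the usual tensor product \cite{BD,Ra}, with
$$\cF_{\cA\otimes\cB}=\cF_\cA\otimes^!\cF_\cB,\qquad(\cA\otimes\cB)[1]=\cA[1]\otimes^!\cB[1].$$
If $\cA$ and $\cB$ are both weighted, $\cA\otimes\cB$ carries both weights.

\begin{lem}\label{lem:modify}
Let $\cB\in\Ch(\sV)$, and let $M\in D(X;\sV)$ satisfy $\gr_iM=0$ for $i<n$. Given $\kappa:\cF_\cB\to M[1]$, let $\cB_\kappa$ be the fibre of the corresponding morphism $\cB\to\triv M$. Then $\cB_\kappa\to\cB$ is an $(n-1)$-isomorphism, and the natural map $\cF_{\cB_\kappa}\to\fib(\kappa)$ is an $n$-isomorphism.
\end{lem}

\begin{proof}
The first assertion is clear. It implies that $\Sym^k_{\ch}(\cB_\kappa[1])\to\Sym^k_{\ch}(\cB[1])$ is an $n$-isomorphism for $k\ge2$. By (C1), the first arrow in
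$$(\cB/\cB_\kappa)[1]\longrightarrow\cF_\cB/\cF_{\cB_\kappa}\longrightarrow M[1]$$
is an $n$-isomorphism. The composite is an isomorphism, so the second arrow is an $n$-isomorphism too.
\end{proof}

\section{Chiral algebras of finite type}\label{sec:ft}

\begin{defn}\label{def:ft}
An object $M\in D(\Ran;\sV)$ is \emph{of finite type} if all $\gr_nM$, or equivalently all $M_{(n)}$, are compact. A weighted chiral algebra $\cA$ is \emph{of finite type} if $\cF_\cA$ is. Such algebras form a full subcategory $\Ch^{\ft}(\sV)$.
\end{defn}

For a closed subset $Z\subset X$, let $D_Z(X)\subset D(X)$ consist of the complexes supported on $Z$. The case $Z=X$ is allowed in the next lemma, and the hypothesis of part (2) is then empty.

\begin{lem}\label{lem:compact}
Let $\cA\in\Ch(\sV)$. Suppose that $\gr_i\cF_\cA$ is compact for $i<n$, and put $G=\gr_n\cF_\cA$.
\begin{enumerate}
\item $G$ is compact if and only if $\Hom(G,-)$ is continuous on $D(X)$.
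\item Suppose that the restriction of $G$ to $\Ran(X-Z)$ is compact. Then every map $K\to G$ with $K$ compact factors as $K\to Q\to G$, with $Q$ compact and $G/Q\in D_Z(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
By (C3), $u^!G$ is the sum of the objects $j^!(\gr_a\cF_\cA\boxtimes\gr_b\cF_\cA)$ with $a+b=n$ and $a,b\ge1$. It is compact by (R2), so $\Hom(G,u_*-)$ is continuous. For $k\ge2$, the map $\iota_kj_k$ factors through $u$, by separating the first point from the others. Hence $N\mapsto\Hom(G,N_{\le k}/N_{\le k-1})$ is continuous. By (C1) we have $G=G_{\le n}$, so $\Hom(G,N/N_{\le n})=0$ by (R3). It follows that
\begin{equation}\label{eq:cont}
N\longmapsto\Hom(G,N/N_{\le1})\quad\text{is continuous}.
\end{equation}
This proves (1).

For (2), let $j_V:V\to X$ be the complement of $Z$. For $M\in D(V)$ we have
\begin{equation}\label{eq:open}
\Hom(G,j_{V*}M)=\Hom(G|_{\Ran V},M),
\end{equation}
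which is continuous in $M$. Let $N_Z$ be the part of $N_{\le1}$ with support in $Z$, so that $N_{\le1}/N_Z=j_{V*}j_V^!N_{\le1}$. Together with \eqref{eq:cont}, this shows that $N\mapsto\Hom(G,N/N_Z)$ is continuous. In other words, $G$ becomes compact in the quotient $\mathcal U=D(\Ran)/D_Z(X)$. So does $G'=G/K$.

The category $D_Z(X)$ is generated by objects that are compact in $D(\Ran)$. By the theorems of Neeman and Thomason \cite{Ne,Th}, a compact object of $\mathcal U$ is therefore the image of a compact object if and only if its class lifts to $K_0(D(\Ran)^c)$. Here the superscript denotes compact objects. There is an exact sequence \cite{Sc}
$$K_0(D(\Ran)^c)\to K_0(\mathcal U^c)\to K_{-1}(D_Z(X)^c).$$
The group $K_{-1}$ vanishes for every small stable category with a bounded t-structure \cite[Theorem 1.1]{AGH}. This applies to $D_Z(X)^c$, which consists of the bounded coherent complexes supported on $Z$.

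Thus there are a compact $Q_0$ and a map $Q_0\to G'/G'_Z$ that is invertible in $\mathcal U$. The composite $Q_0\to G'_Z[1]$ factors through a compact $M_0\in D_Z(X)$. The fibre $Q'$ of $Q_0\to M_0$ is compact, and it maps to $G'$ with cone in $D_Z(X)$. Take $Q=G\times_{G'}Q'$, which is an extension of $Q'$ by $K$.
\end{proof}

\begin{rem}\label{rem:local}
Being of finite type is a Zariski local property on $X$. This follows by induction on $n$ from part (1), formula \eqref{eq:open}, and the \v Cech resolution of an object of $D(X)$.
\end{rem}

\begin{rem}\label{rem:nonexample}
Let $X$ be a curve, and let $\cA=\triv\cD_X$ be graded of weight $1$. Then $\cA$ is not of finite type. Indeed, the product of the commutative chiral algebra $\Sym(\cD_X)$ is an antisymmetric binary chiral operation on $\cD_X$ that maps onto $\Sym^2(\cD_X)$. This module is not coherent, so the operation factors through none of its coherent submodules. Hence $\gr_2\cF_\cA=\Sym^2_{\ch}(\cD_X[1])$ is not compact. By Theorem \ref{thm:converse}, $\cA$ has no graded Koszul dual.
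\end{rem}

\section{Maurer-Cartan equation and Koszul duality}\label{sec:MC}

\subsection{Pairing the weights}
We need a continuous lax symmetric monoidal functor $\ev:\sV\otimes\sV^*\to\Cpl$. For $\sV=\Gr$ it is the diagonal part, $\ev(M\otimes N)=\prod_nM_n\otimes N_n$. For $M\in\Fil$ and $N\in\Cpl$, taken in either order, it is given by
$$F^n\ev(M\otimes N)=\colim_{a\le b,\ b\ge n}F_aM\otimes F^bN.$$
Thus we restrict a bifiltered complex to the ordered subsemigroup $\{a\le b\}$, which is a lax monoidal operation, and then take the left Kan extension along $(a,b)\mapsto b$, which is monoidal. We have
\begin{equation}\label{eq:grev}
\gr_n\ev(M\otimes N)=F_nM\otimes\gr_nN,
\end{equation}
so the construction descends to $\Cpl$. It sends $\CC\langle a\rangle\otimes\CC\langle b\rangle$ to $\CC\langle b\rangle$ if $a\le b$, and to $0$ otherwise. By checking on these generators modulo each $F^{n+1}$, one sees that $|\ev(M\otimes N)|$ is the end $\int_nM_{(n)}\otimes N_{(n)}$. This also holds in the graded case. There are two evident monoidal transformations
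\begin{equation}\label{eq:transf}
\ev(M\otimes N)\to|M|\otimes N,\qquad\ev(M\otimes N)\to\ev(\gr M\otimes\gr N).
\end{equation}

Put $\Phi=\ev\circ\,\Gamma(\Ran,-)$. For $M\in D(\Ran;\sV)$ and $N\in D(\Ran;\sV^*)$, set
$$\langle M,N\rangle=|\Phi(M\otimes^!N)|=\int_n\Gamma(\Ran,M_{(n)}\otimes^!N_{(n)}).$$
If $M$ is of finite type, define $\DD M\in D(\Ran;\sV^*)$ by $(\DD M)_{(n)}=\DD(M_{(n)})$. Then $\gr\DD M=\DD\gr M$, and \eqref{eq:verdier} gives
\begin{equation}\label{eq:pairing}
\langle M,N\rangle=\Hom(\DD M,N).
\end{equation}
The same definitions apply on $\Ran^2$. The product of the universal classes is a map $\DD(M\boxtimes M')\to\DD M\boxtimes\DD M'$, and this map is an isomorphism. Indeed, it is natural and exact in $M$ and $M'$, and its $\gr_n$ involves only the weights less than $n$. So we may assume that $M$ and $M'$ each have a single weight, and then it is the unweighted statement.

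\subsection{The Maurer-Cartan equation}
Let $\mathfrak m$ be the free graded Lie algebra on an element $\alpha$ of degree $1$ and weight $1$, with $d\alpha=-\frac12[\alpha,\alpha]$. It is a Lie algebra in $\Cpl$. For any Lie algebra $\mathfrak g$ in $\Cpl$, put $\MC(\mathfrak g)=\Map(\mathfrak m,\mathfrak g)$. For a complete dg Lie algebra this is the usual Maurer-Cartan space, whose components are the gauge classes of solutions. By (R4), both $\Gamma$ and $\Phi$ take chiral algebras to Lie algebras.

\begin{defn}
For $\cA\in\Ch(\sV)$ and $\cB\in\Ch(\sV^*)$, put
$$\MC(\cA,\cB)=\MC(\Phi(\cA\otimes\cB)).$$
For $\cA\in\Ch(\Cpl)$ and $\cC\in\Ch$, put $\MC(\cA\otimes\cC)=\MC(\Gamma(X,\cA\otimes\cC))$.
\end{defn}

The first space is symmetric in $\cA$ and $\cB$. The second is a special case of it. Let $\underline\cC$ be the filtered algebra with $F_n\underline\cC=\cC$ for all $n\ge1$. The functor $\cC\mapsto\underline\cC$ is right adjoint to $\cB\mapsto|\cB|$. By \eqref{eq:grev}, the first map in \eqref{eq:transf} gives
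\begin{equation}\label{eq:const}
\MC(\cA,\underline\cC)\simeq\MC(\cA\otimes\cC).
\end{equation}

\begin{rem}
On a curve, the bracket on the de Rham complex comes from the product $a_{(0)}b$. So our equation is a derived version of the weaker of the two Maurer-Cartan equations discussed in \cite{GLZ}.
\end{rem}

Next we exponentiate a solution. Write $C$ for the reduced Chevalley complex. Since $\gr\mathfrak m$ is free, $C(\mathfrak m)\simeq\CC\langle1\rangle$. A generator is $e=\sum_{k\ge1}\alpha^k/k!$, and its coproduct is $e\otimes e$. For a Lie algebra $L$, the lax monoidal structure of $\Phi$ gives a natural map $C(\Phi L)\to\Phi(CL)$. This map is compatible with coproducts and, for trivial $L$, with the projections to $\Phi L[1]$. A point $\tau\in\MC(\cA,\cB)$ thus gives
$$C(\mathfrak m)\to C(\Phi(\cA\otimes\cB))\to\Phi(\cF_\cA\otimes^!\cF_\cB).$$
Taking the image of $e$, we obtain a natural map
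$$\MC(\cA,\cB)\to\Omega^\infty\langle\cF_\cA,\cF_\cB\rangle,\qquad\tau\mapsto e(\tau).$$
If $\cA$ is of finite type, $e(\tau)$ corresponds under \eqref{eq:pairing} to a map $\phi_\tau:\DD\cF_\cA\to\cF_\cB$.

\begin{prop}\label{prop:MC}
Let $\cA\in\Ch(\sV)$.
\begin{enumerate}
\item The functor $\MC(\cA,-)$ preserves finite limits and limits of convergent towers.
\item For $M\in D(X;\sV^*)$, the map $\tau\mapsto e(\tau)$ and the projection $\cF_{\triv M}\to M[1]$ induce an equivalence $\MC(\cA,\triv M)\simeq\Omega^\infty\langle\cF_\cA,M[1]\rangle$.
\item Let $\cA$ be of finite type. The factorization isomorphism of $\cF_\cB$ and the dual of that of $\cF_\cA$ identify $u^!\phi_\tau$ with $j^!(\phi_\tau\boxtimes\phi_\tau)$, up to homotopy.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The complex underlying $\Phi(\cA\otimes\cB)$ is an exact functor of the complex underlying $\cB$. By \eqref{eq:grev} and its graded analogue, this functor preserves $n$-isomorphisms. So $\cB\mapsto\Phi(\cA\otimes\cB)$ preserves the limits in question, and so does $\Map(\mathfrak m,-)$.

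(2) The object $M'=\cF_\cA\otimes^!M$ is supported on $X$. By (C2), the projection $\cF_\cA\otimes^!\cF_{\triv M}\to M'[1]$ defines a morphism $\cA\otimes\triv M\to\triv M'$. Applying $\iota_1^!$ shows that it is an isomorphism. The map in the statement is then the adjunction equivalence
$$\Map(\mathfrak m,\triv\Phi M')\simeq\Map(C(\mathfrak m),\Phi M'[1])=\Omega^\infty|\Phi M'[1]|.$$

(3) For weighted $\cD$-modules on $R$, put $\langle M,N\rangle_R=|\Phi u_*(M\otimes^!N)|$. By (R2), (R4) and \eqref{eq:pairing},
\begin{align*}
\langle u^!\cF_\cA,N\rangle_R&=\langle\cF_\cA,u_*N\rangle=\Hom(u^!\DD\cF_\cA,N),\\
\langle j^!(\cF_\cA\boxtimes\cF_\cA),N\rangle_R&=\langle\cF_\cA\boxtimes\cF_\cA,j_*N\rangle=\Hom(j^!(\DD\cF_\cA\boxtimes\DD\cF_\cA),N).
\end{align*}
The left sides agree by factorization. This gives the dual isomorphism $u^!\DD\cF_\cA\simeq j^!(\DD\cF_\cA\boxtimes\DD\cF_\cA)$. Now take $N=u^!\cF_\cB\simeq j^!(\cF_\cB\boxtimes\cF_\cB)$. The left sides become $|\Phi(\cF_{\cA\otimes\cB}\otimes^{\ch}\cF_{\cA\otimes\cB})|$. In the first line, $u^!\phi_\tau$ corresponds to the coproduct of $e(\tau)$. In the second, $j^!(\phi_\tau\boxtimes\phi_\tau)$ corresponds to the image of $e(\tau)\otimes e(\tau)$. These classes agree because the coproduct of $e$ is $e\otimes e$.
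\end{proof}

\subsection{A representability theorem}
The three properties just proved are enough to construct the dual algebra.

\begin{prop}\label{prop:rep}
Let $T$ be a functor from $\Ch(\sV)$ to spaces, let $Q\in D(\Ran;\sV)$, and let $T(\cB)\to\Map(Q,\cF_\cB)$, $\tau\mapsto\phi_\tau$, be a natural transformation. Assume that:
\begin{enumerate}
\item $T$ preserves finite limits and limits of convergent towers;
\item the induced map $T(\triv M)\to\Map(Q,M[1])$ is an equivalence for every $M\in D(X;\sV)$;
\item for every $\tau$, the arrow $u^!\phi_\tau$ is isomorphic to $j^!(\phi_\tau\boxtimes\phi_\tau)$.
\end{enumerate}
Then there is a pair $(\cB,\tau)$ for which $\phi_\tau$ is an isomorphism. Every such pair corepresents $T$.
\end{prop}

\begin{proof}
\emph{Step 1: existence.} We construct a convergent tower $\cB^n$ and compatible points $\tau_n\in T(\cB^n)$ such that $\phi_{\tau_n}$ is an $n$-isomorphism. Start with $\cB^0=0$, for which $T(\cB^0)$ is a point.

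Suppose that $(\cB^{n-1},\tau_{n-1})$ is given. Write $\phi=\phi_{\tau_{n-1}}$ and let $N$ be its cone. Then $\gr_iN=0$ for $i<n$. By (3), $u^!\phi$ is an $n$-isomorphism, so $\gr_nN\in D(X)$ by (R2). Put $M[1]=(\gr_nN)\{n\}$, and let $\kappa$ be the composite $\cF_{\cB^{n-1}}\to N\to M[1]$. The canonical null-homotopy of $\kappa\phi$ lifts $\phi$ to a map $\phi':Q\to\fib(\kappa)$. It is an $n$-isomorphism, because $N\to M[1]$ is one.

Set $\cB^n=(\cB^{n-1})_\kappa$. By (1) and naturality we have a map of fibre sequences
$$\begin{array}{ccccc}
T(\cB^n)&\longrightarrow&T(\cB^{n-1})&\longrightarrow&T(\triv M)\\
\downarrow&&\downarrow&&\downarrow\\
\Map(Q,\fib(\kappa))&\longrightarrow&\Map(Q,\cF_{\cB^{n-1}})&\longrightarrow&\Map(Q,M[1]).
\end{array}$$
The right vertical arrow is an equivalence by (2), so the left square is cartesian. Hence $(\tau_{n-1},\phi')$ defines a point $\tau_n\in T(\cB^n)$. The composite of $\phi_{\tau_n}$ with $\cF_{\cB^n}\to\fib(\kappa)$ is $\phi'$. By Lemma \ref{lem:modify}, $\phi_{\tau_n}$ is an $n$-isomorphism.

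Let $\cB=\lim\cB^n$. By (1), the points $\tau_n$ define $\tau\in T(\cB)$. Since $\cF_\cB\to\cF_{\cB^n}$ is an $n$-isomorphism for every $n$, the map $\phi_\tau$ is an isomorphism.

\emph{Step 2: Postnikov towers.} Let $\cC\in\Ch(\sV)$. By (C2) and (C3), the functor $\Map(\cC,-)$ satisfies the hypotheses with $Q=\cF_\cC$. Step 1 gives a morphism $\cC\to\lim\cC^n$ that is an isomorphism on factorization algebras, hence an isomorphism. So every $\cC$ is the limit of a convergent tower in which $\cC^0=0$ and $\cC^n$ is the fibre of a morphism from $\cC^{n-1}$ to a trivial algebra.

\emph{Step 3: universality.} Suppose that $\phi_\tau$ is an isomorphism. The transformation $\Map(\cB,-)\to T$ defined by $\tau$ is an equivalence on trivial algebras, by (C2) and (2). Both functors preserve fibres and limits of convergent towers. By Step 2, the transformation is an equivalence on every algebra.
\end{proof}

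\subsection{The duality theorem}

\begin{thm}\label{thm:duality}
Let $\cA\in\Ch^{\ft}(\sV)$.
\begin{enumerate}
\item The functor $\MC(\cA,-)$ on $\Ch(\sV^*)$ is corepresented by an algebra $\cA^!$ of finite type, and $\cF_{\cA^!}\simeq\DD\cF_\cA$ naturally in $\cA$.
\item There is a natural isomorphism $(\cA^!)^!\simeq\cA$. Thus $\cA\mapsto\cA^!$ gives equivalences
$$\Ch^{\ft}(\Gr)^{\mathrm{op}}\simeq\Ch^{\ft}(\Gr),\qquad\Ch^{\ft}(\Fil)^{\mathrm{op}}\simeq\Ch^{\ft}(\Cpl).$$
\item We have $\gr(\cA^!)\simeq(\gr\cA)^!$.
\item A morphism in $\Ch^{\ft}(\sV)$ is an isomorphism over an open set $V\subset X$ if and only if its dual is.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:MC}, we can apply Proposition \ref{prop:rep} to $T=\MC(\cA,-)$ and $Q=\DD\cF_\cA$. We obtain a corepresenting pair $(\cA^!,\tau)$ for which $\phi_\tau:\DD\cF_\cA\to\cF_{\cA^!}$ is invertible. The algebra $\cA^!$ is functorial by the Yoneda lemma, and $\phi_\tau$ is natural because $e(\tau)$ is natural in both algebras. This proves (1).

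Regard $\tau$ as a point of $\MC(\cA^!,\cA)$. The map $\DD\cF_{\cA^!}\to\cF_\cA$ attached to it is defined by the same class $e(\tau)$. So it is the transpose of $\phi_\tau$, and it is invertible. By Proposition \ref{prop:rep}, $(\cA,\tau)$ corepresents $\MC(\cA^!,-)$. Hence the natural morphism $(\cA^!)^!\to\cA$ classified by $\tau$ is an isomorphism. This proves (2).

The second map in \eqref{eq:transf} sends $\tau$ to a point $\bar\tau\in\MC(\gr\cA,\gr(\cA^!))$ with $\phi_{\bar\tau}=\gr\phi_\tau$. This map is invertible, so (3) follows from Proposition \ref{prop:rep}. Finally, by (C1), a morphism is an isomorphism over $V$ if and only if the map of factorization algebras is one over $\Ran V$. Verdier duality commutes with restriction to $\Ran V$, and (4) follows.
\end{proof}

\begin{defn}
The algebra $\cA^!$ is the \emph{Koszul dual} of $\cA$. Its underlying complex is $\iota_1^!\DD\cF_\cA[-1]$.
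\end{defn}

\begin{thm}\label{thm:converse}
Let $\cA\in\Ch(\sV)$. If $\MC(\cA,-)$ is corepresentable on $\Ch(\sV^*)$, then $\cA$ is of finite type.
\end{thm}

\begin{proof}
Let $(\cB,\tau)$ corepresent the functor. For $M\in D(X)$, Proposition \ref{prop:MC}(2) and \eqref{eq:grev} give
\begin{equation}\label{eq:tangent}
\MC(\cA,\triv M\{n\})\simeq\Omega^\infty\Gamma(X,\cA_{[n]}\otimes^!M[2]).
\end{equation}
Here $\cA_{[n]}$ is $F_n\cA$ if $\sV=\Fil$, and $\gr_n\cA$ otherwise. By (C2), it follows that $\Map(\cF_\cB,M\{n\}[1])$ commutes with filtered colimits in $M$. Suppose that $\gr_i\cF_\cB$ is compact for $i<n$. Then \eqref{eq:test} shows that $\Hom(\gr_n\cF_\cB,-)$ is continuous on $D(X)$, so $\gr_n\cF_\cB$ is compact by Lemma \ref{lem:compact}(1). By induction, $\cB$ is of finite type.

The point $\tau\in\MC(\cB,\cA)$ classifies a morphism $f:\cB^!\to\cA$. It takes the canonical point of $\MC(\cB^!,\cB)$ to $\tau$. Both points are universal in the second variable, so $f$ induces an equivalence $\MC(\cB^!,-)\simeq\MC(\cA,-)$. Let $N$ be the cone of $f$. By \eqref{eq:tangent}, $\Hom(\DD M,N_{[n]})=0$ for all coherent $M$ and all $n$. Hence $N=0$, and $\cA\simeq\cB^!$ is of finite type.
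\end{proof}

\section{Koszul duality without weights}\label{sec:all}

Call $M\in D(X)$ \emph{countable} if, for every affine open $V\subset X$, the sections over $V$ of its cohomology sheaves have at most countable dimension over $\CC$. This property passes to cones, retracts and sequential colimits. By (R1), $\iota_1^!N$ is countable for every compact $N\in D(\Ran)$. Fix a compact generator $K_X$ of $D(X)$, induced from a perfect complex of $\cO_X$-modules. If $M$ is countable, then $H^*\Hom(K_X,M)$ has at most countable dimension.

\begin{prop}\label{prop:resolution}
Let $\cE$ be a filtered chiral algebra with countable terms. Let $Z\subset X$ be a closed subset, possibly $X$ itself, such that $\cE$ is of finite type on $X-Z$. Let $(\cB_p)$ be a diagram in $\Ch^{\ft}(\Fil)$, indexed by a finite poset, with a cocone $(\cB_p)\to\cE$.

Then the cocone factors through a morphism $\cB\to\cE$ such that $\cB$ is of finite type, the morphism is an isomorphism over $X-Z$, and $|\cB|\to|\cE|$ is an isomorphism.
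\end{prop}

\begin{proof}
We construct a tower $\cdots\to\cE^1\to\cE^0=\cE$ and compatible lifts of the cocone. We will have $\cE^n=(\cE^{n-1})_{\kappa_n}$ for a map
$$\kappa_n:\cF_{\cE^{n-1}}\to M_n\{n\}[1],\qquad M_n\in D_Z(X),$$
and $\gr_i\cF_{\cE^n}$ will be compact for $i\le n$.

The $n$-th step changes only the term $F_n$. So $F_i\cE^n=F_i\cE$ for $i>n$, and $M_n=F_n\cE/F_n\cE^n$. Since $F_n\cE^n[1]=\iota_1^!F_n\cF_{\cE^n}$, the complex $M_n$ is countable. Once it is constructed, choose a sequence of homogeneous classes $x_{n,1},x_{n,2},\dots$ spanning $H^*\Hom(K_X,M_n)$. The complexes $M_n$ form a direct system, with transition maps
\begin{equation}\label{eq:transition}
M_{n-1}=F_{n-1}\cE/F_{n-1}\cE^{n-1}\longrightarrow F_n\cE/F_{n-1}\cE^{n-1}=\gr_n\cE^{n-1}\longrightarrow M_n.
\end{equation}

Suppose that $\cE^{n-1}$ is constructed, and put $G=\gr_n\cF_{\cE^{n-1}}$. The lifted cocone gives a map $\colim_p\gr_n\cF_{\cB_p}\to G$, whose source is compact. For $m,l<n$, send the class $x_{m,l}$ along
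$$M_m[1]\to M_{n-1}[1]\to\gr_n\cE^{n-1}[1]\to G.$$
This gives finitely many maps from shifts of $K_X$ to $G$. Let $K\to G$ be the sum of all these maps.

The algebras $\cE^{n-1}$ and $\cE$ agree over $X-Z$, so Lemma \ref{lem:compact}(2) applies. It factors $K\to G$ through a compact $Q$ with $G/Q\in D_Z(X)$. Put $M_n[1]=G/Q$. By \eqref{eq:test}, the projection $G\to M_n[1]$ defines $\kappa_n$. Lemma \ref{lem:modify} gives $\gr_n\cF_{\cE^n}=Q$, and the lower weights are unchanged.

By (C2) and \eqref{eq:test}, the space of cocones from $(\cB_p)$ to $\triv M_n\{n\}$ is
$$\Map\big(\colim_p\gr_n\cF_{\cB_p},\,M_n[1]\big).$$
The factorization through $Q$ is thus a null-homotopy of the composite cocone $(\cB_p)\to\cE^{n-1}\to\triv M_n\{n\}$. This lifts the cocone to $\cE^n$. The last arrow of \eqref{eq:transition} is, up to shift, the restriction of $G\to G/Q$. So the classes $x_{m,l}$ with $m,l<n$ vanish in $M_n$. This completes the inductive step.

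Let $\cB=\lim\cE^n$. It is of finite type, receives the cocone, and agrees with $\cE$ over $X-Z$. The cone of $|\cB|\to|\cE|$ is $\colim M_n$. Every $x_{m,l}$ dies in this colimit, so $\Hom(K_X,\colim M_n)=0$. Hence the cone is zero.
\end{proof}

Let $\Ch^{\mathrm{count}}\subset\Ch$ be the full subcategory of countable algebras. Let $W$ be the class of morphisms $\cA\to\cA'$ in $\Ch^{\ft}(\Cpl)$ that induce an equivalence $\MC(\cA\otimes\cC)\to\MC(\cA'\otimes\cC)$ for every $\cC\in\Ch$.

\begin{thm}\label{thm:all}
\leavevmode
\begin{enumerate}
\item A chiral algebra is isomorphic to $|\cB|$ for some $\cB\in\Ch^{\ft}(\Fil)$ if and only if it is countable.
\item For $\cB\in\Ch^{\ft}(\Fil)$ and $\cC\in\Ch$, there is a natural equivalence
$$\Map(|\cB|,\cC)\simeq\MC(\cB^!\otimes\cC).$$
\item The functor $\cA\mapsto|\cA^!|$ induces an equivalence
$$\Ch^{\ft}(\Cpl)[W^{-1}]^{\mathrm{op}}\simeq\Ch^{\mathrm{count}}.$$
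\end{enumerate}
\end{thm}

\begin{proof}
(1) If $\cB$ is of finite type, its terms are countable, and so is $|\cB|$. Conversely, for countable $\cC$, apply Proposition \ref{prop:resolution} to $\underline\cC$, with $Z=X$ and the empty diagram.

(2) By adjunction, Theorem \ref{thm:duality} and \eqref{eq:const},
$$\Map(|\cB|,\cC)\simeq\Map(\cB,\underline\cC)\simeq\MC(\cB^!,\underline\cC)\simeq\MC(\cB^!\otimes\cC).$$

(3) By (2) and the Yoneda lemma, duality identifies $W$ with the class $W'$ of morphisms inverted by $|-|:\Ch^{\ft}(\Fil)\to\Ch^{\mathrm{count}}$. We must show that this functor is a localization.

Let $\mathcal N_m$ be the category of functors $[m]\to\Ch^{\ft}(\Fil)$ and natural transformations with components in $W'$. By \cite[Theorem 3.8]{MG}, the localization at $W'$ is the category associated with the simplicial space formed by the classifying spaces of the $\mathcal N_m$. It therefore suffices to show that the functor from $\mathcal N_m$ to the space of chains
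$$\sigma=(\cC_0\to\dots\to\cC_m)$$
in $\Ch^{\mathrm{count}}$ has weakly contractible fibres. The fibre over $\sigma$ is the category of chains $\cB_\bullet$ of finite type with a map $\cB_\bullet\to\underline\cC_\bullet$ that induces $|\cB_i|\simeq\cC_i$ for all $i$. We show that it is filtered. By \cite[Section 4.2.3]{HTT}, it is enough to find a cocone for each diagram indexed by a finite poset $P$.

Adjoin to $P$ two elements $v<\infty$ that exceed all others. The diagram is a functor from $(P\cup\{\infty\})\times[m]$ to $\Ch(\Fil)$, with value $\underline\cC_i$ at $(\infty,i)$. We extend it to the elements $(v,0),\dots,(v,m)$ in turn. When $(v,i)$ is added, its predecessors form a finite poset on which all values are of finite type. Its successors have the least element $(\infty,i)$. So an extension is the same as a factorization of a cocone with vertex $\underline\cC_i$. Proposition \ref{prop:resolution} provides one through an algebra $\cB_i$ of finite type with $|\cB_i|\simeq\cC_i$. The resulting chain $\cB_\bullet$ is the required cocone.
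\end{proof}

\begin{rem}
The theorem applies to unital algebras that have no augmentation, such as those attached to simple vertex operator algebras. One simply forgets the unit. For ordinary unital algebras $|\cB|$ and $\cC$ on a curve, the space in (2) is discrete. It is the set of all homomorphisms, and the unital ones form a subset. The dual depends on the filtered model, but by (3) it is canonical up to Maurer-Cartan equivalence.
\end{rem}

\section{Chiral homology and Koszul duality}\label{sec:homology}

The chiral chain complex of $\cC\in\Ch$ is $C^{\ch}(X,\cC)=\Gamma(\Ran,\cF_\cC)$ \cite{BD,FG}. For a complete algebra $\cA$ we use its completion
$$\widehat C^{\ch}(X,\cA)=\lim_n\Gamma(\Ran,(\cF_\cA)_{(n)}).$$

\begin{thm}\label{thm:PK}
Let $X$ be proper and $\cB\in\Ch^{\ft}(\Fil)$. There is a natural isomorphism
$$C^{\ch}(X,|\cB|)^*\simeq\widehat C^{\ch}(X,\cB^!).$$
\end{thm}

\begin{proof}
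Since each $X^k$ is proper, $\Gamma(\Ran,-)$ is left adjoint to $!$-pullback from the point. For compact $M$, formula \eqref{eq:verdier} therefore gives
$$\Gamma(\Ran,M)^*=\Hom(M,\omega_{\Ran})=\Gamma(\Ran,\DD M).$$
We have $\cF_{|\cB|}=\colim F_n\cF_\cB$, and $\DD(F_n\cF_\cB)=(\cF_{\cB^!})_{(n)}$ by Theorem \ref{thm:duality}. Apply the formula to $M=F_n\cF_\cB$ and pass to the limit.
\end{proof}

We now add insertions. A \emph{module at $x\in X$} over a chiral algebra $\cA$, weighted or not, is a split extension $\cA\to\cE\to\cA$ whose kernel $M[-1]$ is supported at $x$. Since $M\otimes^{\ch}M=0$, this is the same as a Lie module structure on $M$. In the weighted case we call $M$ \emph{of finite type} if $\cE$ is.

Given modules $M_1,\dots,M_r$ at distinct points, form $\cE=\cE_1\times_\cA\dots\times_\cA\cE_r$. Let $\epsilon_i$ be the idempotent endomorphism of $\cE$ that kills $M_i$. As in \cite[Section 4.2]{BD}, the chiral homology $H^{\ch}(X,\cA;M_1,\dots,M_r)$ is the multilinear part of the chiral homology of $\cE$, that is, the common kernel of the $\epsilon_i$. For ordinary unital algebras and modules on a projective curve, its degree zero part is dual to the space of conformal blocks. For complete algebras we define $\widehat H^{\ch}$ in the same way from $\widehat C^{\ch}$.

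\begin{thm}\label{thm:modules}
Let $\cB\in\Ch^{\ft}(\Fil)$.
\begin{enumerate}
\item There is an anti-equivalence $M\mapsto M^!$ between the modules of finite type at $x$ over $\cB$ and over $\cB^!$.
\item Every countable module at $x$ over $|\cB|$ is isomorphic to $|M|$ for some $\cB$-module $M$ of finite type.
\item If $X$ is proper and $M_1,\dots,M_r$ are $\cB$-modules of finite type at distinct points, then
$$H^{\ch}(X,|\cB|;|M_1|,\dots,|M_r|)^*\simeq\widehat H^{\ch}(X,\cB^!;M_1^!,\dots,M_r^!).$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) Duality takes a split extension $\cB\to\cE\to\cB$ to a split extension $\cB^!\to\cE^!\to\cB^!$. By Theorem \ref{thm:duality}(4), one is trivial away from $x$ if and only if the other is.

(2) Put $\cC=|\cB|$, and let $\cC'$ be the given extension of $\cC$. The filtered algebra $\cE=\cB\times_{\underline\cC}\underline{\cC'}$ is a split extension of $\cB$. It has countable terms, agrees with $\cB$ away from $x$, and satisfies $|\cE|=\cC'$. Apply Proposition \ref{prop:resolution} to the section $\cB\to\cE$, with $Z=\{x\}$.

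(3) Let $x_i$ be the support of $M_i$, and let $V_i$ be the complement of the points $x_l$ with $l\ne i$. The algebra $\cE=\cE_1\times_\cB\dots\times_\cB\cE_r$ agrees with $\cE_i$ on $V_i$. So it is of finite type by Remark \ref{rem:local}. The duals of the inclusions $\cE_i\to\cE$ give a morphism
$$\cE^!\to\cE_1^!\times_{\cB^!}\dots\times_{\cB^!}\cE_r^!.$$
By Theorem \ref{thm:duality}(4), it is an isomorphism on each $V_i$, hence an isomorphism. It identifies the dual of $\epsilon_i$ with the idempotent that kills $M_i^!$. Now apply Theorem \ref{thm:PK} to $\cE$ and take the images of $\prod_i(1-\epsilon_i)$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section $X$ is a curve with canonical sheaf $\Omega$. For a vector bundle $E$, write $E_\cD=E\otimes_{\cO}\cD$.

\subsection{Commutative chiral algebras}
Let $L\in D(X;\Gr)$ have coherent components, and put $L^\circ=\DD L[-2]$. For a vector bundle $N$ we have
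$$((N\otimes\Omega)_\cD)^\circ=N^\vee_\cD[-1],\qquad\Omega^\circ=\Omega[-2].$$
Let $S(L)$ be the augmentation ideal of the commutative chiral algebra $\Sym(L)$. It is the chiral envelope of the abelian Lie$^*$ algebra $L$. By \cite[Section 6]{FG},
$$\cF_{S(L)}=\bigoplus_{k\ge1}\big(\iota_{k*}L[1]^{\boxtimes k}\big)_{S_k}.$$
So $S(L)$ is of finite type. Call $L$ \emph{flat} if it is concentrated in degree $0$ and is $\cO_X$-flat. In that case $S(L)$ is ordinary.

\begin{prop}\label{prop:sym}
If $L$ is flat, then $S(L)^!\simeq S(L^\circ)$.
\end{prop}

\begin{proof}
Put $\cB=S(L^\circ)^!$. Since $\DD(L^\circ[1])=L[1]$, we have
$$\cF_\cB=\bigoplus_{k\ge1}\big(\iota_{k*}L[1]^{\boxtimes k}\big)^{S_k}.$$
The norm map identifies this with $\cF_{S(L)}$. The factorization isomorphisms of $S(L)$ and $S(L^\circ)$ both come from the decomposition of $X^k\times_{\Ran}R$ into open subsets of $X^k$, indexed by the ordered partitions of $\{1,\dots,k\}$ into two nonempty parts. This decomposition is compatible with Verdier duality and with norm maps. By Proposition \ref{prop:MC}(3), our identification therefore respects the binary factorization isomorphisms.

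In particular $\cB\simeq S(L)$ as complexes, so $\cB$ is ordinary. The structure of an ordinary chiral algebra is its binary operation. This operation is the boundary map in the Cousin triangle of $\iota_2^!\cF$, read through the binary factorization isomorphism. Hence $\cB\simeq S(L)$ as graded chiral algebras. Now use Theorem \ref{thm:duality}(2).
\end{proof}

\begin{rem}
For $L=(N\otimes\Omega)_\cD$ in weight $1$, this is the first example of \cite{GLZ}. The general recipe of that paper appears in weights one and two. Suppose that $\cA$ is graded of finite type, and that
$$\gr_1\cF_\cA=(N\otimes\Omega)_\cD[1],\qquad\gr_2\cF_\cA=\big(\iota_{2*}(P\otimes\Omega^{\boxtimes2})_\cD[2]\big)_{S_2}$$
for a symmetric dualizable quadratic datum $(N,P)$. Induction takes Serre duality to Verdier duality. So $\cF_{\cA^!}$ is given in these weights by the same formulas for $N^\vee\otimes\Omega^{-1}[-1]$ and $P^\vee\otimes(\Omega^{\boxtimes2})^{-1}[-2]$. This is the dual quadratic datum of \cite{GLZ}.
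\end{rem}

\subsection{Ghost algebras and universal defects}

\begin{thm}\label{thm:PBW}
Let $L$ be flat. Koszul duality is an anti-equivalence between
\begin{enumerate}
\item ordinary chiral algebras $\cB$ with an exhaustive increasing filtration by $\cD_X$-submodules such that $\gr\cB\simeq S(L)$, and
\item complete chiral algebras $\cA$ with $\gr\cA\simeq S(L^\circ)$.
\end{enumerate}
For corresponding algebras, $\Map(|\cB|,\cC)\simeq\MC(\cA\otimes\cC)$ for all $\cC\in\Ch$.
\end{thm}

\begin{proof}
Finite type depends only on the associated graded, so both classes consist of algebras of finite type. If $\cB\in\Ch(\Fil)$ has $\gr\cB\simeq S(L)$, then its terms lie in degree $0$ and its transition maps are injective. So it belongs to the first class. The claim follows from Theorem \ref{thm:duality}(2) and (3), Proposition \ref{prop:sym}, and Theorem \ref{thm:all}(2).
\end{proof}

For example, let $N=\bigoplus_{n\ge1}N_n$, with each $N_n$ of finite rank. Let $\cA$ be any complete filtered deformation of the algebra of ghosts $S(N^\vee_\cD[-1])$. Both the differential and the operator products may be deformed. The theorem says that the universal defect of $\cA$ exists, lies in degree $0$, and is generated by $N\otimes\Omega$ with a Poincar\'e-Birkhoff-Witt basis. No relations among the generators appear at any order of the deformation.

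\subsection{$W$-algebras}
Consider a conformal vertex algebra that is freely generated by finitely many even fields of positive integer conformal weights $\Delta_1,\dots,\Delta_s$. The Virasoro algebras are of this kind, as are the affine algebras and the principal $W$-algebras at noncritical level \cite{FBZ}. Filter the algebra by giving the $i$-th generator and all its derivatives the weight $\Delta_i$. The associated graded is commutative \cite{Li}. The positive Virasoro modes lower conformal weight, so they kill the symbols of the generators. Hence the corresponding unital chiral algebra $\cW$ on $X$ has a filtration $\Omega=\cW_0\subset\cW_1\subset\cdots$ with
$$\gr\cW=\Sym\Big(\bigoplus_i\Omega^{1-\Delta_i}_\cD\Big).$$

In general $\cW$ has no augmentation. We homogenize it, in the spirit of \cite{Po,GLZ}. Put
$$\cB=\bigoplus_{m\ge1}\cW_m\,t^m,\qquad F_p\cB=\sum_{m\geq 1,\ l\le m,\ l+m\le p}\cW_l\,t^m.$$
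Then $\gr\cB=S(\Omega\,t\oplus\bigoplus_i\Omega^{1-\Delta_i}_\cD)$, where $t$ has weight $1$ and the $i$-th generator has weight $2\Delta_i$. By Theorem \ref{thm:PBW},
$$\gr\cB^!\simeq S\Big(\Omega[-2]\oplus\bigoplus_i\Omega^{\Delta_i}_\cD[-1]\Big).$$
So $\cB^!$ is freely generated by one ghost of conformal weight $1-\Delta_i$ for each $i$, and by one constant of degree $2$.

We have $\cW=(\Omega\oplus\cB)/(t-1)$. Thus, for an ordinary unital chiral algebra $\cC$, the unital homomorphisms $\cW\to\cC$ are exactly the elements of $\MC(\cB^!\otimes\cC)\simeq\Map(|\cB|,\cC)$ that send $t$ to $1$. The component along the constant generator plays the role of the distinguished section in the twisted pairs of \cite{GLZ}. Here the operator products of $\cW$ may be of any degree in the generators.

\end{document}
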